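# Wires make every measure: Simon's $L^2$ condition allows every spectral type

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge3$ and every finite measure $\mu$ on $(0,\infty)$ with full support, we construct a locally bounded potential $V$ with arbitrarily small $\int_{\mathbb R^d}|x|^{1-d}V^2\,dx$ such that the positive part of $-\Delta+V$ is unitarily equivalent to multiplication by the variable in $L^2(\mu)$. Full support is necessary. This determines all spectral types on the positive half-line that are compatible with the hypothesis of Simon's $L^2$ conjecture.

## 1. Introduction and main result

For a real potential $V$ on $\mathbb R^d$ and $\sigma\ge0$, let
$$\mathcal I_{d,\sigma}(V)=\int_{\mathbb R^d}|x|^{1-d+\sigma}V(x)^2\,dx .$$
Simon [S00, Problem 8] conjectured that $\mathcal I_{d,0}(V)<\infty$ forces $-\Delta+V$ to have absolutely continuous spectrum of infinite multiplicity on $[0,\infty)$. Behind the conjecture lies a classification problem: which spectra does this condition permit?

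On the half-line the answer is known. Deift and Killip [DK] proved that the spectral measure of an $L^2$ potential dominates Lebesgue measure on $(0,\infty)$. Killip and Simon [KS] characterized these measures, and found no further restriction on their type there. Earlier, Naboko [N] and Simon [S97] had prescribed dense sets of eigenvalues, and Denisov [D1] had produced singular continuous spectrum. In all these examples the singular spectrum sits on top of absolutely continuous spectrum.

Positive results in higher dimensions are surveyed in [D2]. Becker and Yang [BY] recently disproved the conjecture for all $d\ge2$, with an operator that has pure point spectrum. Its eigenvalues come from spectral averaging and cannot be prescribed.

We solve the classification problem for spectral types in dimensions $d\ge3$. Potentials of subquadratic growth give essentially self-adjoint operators on $C_c^\infty(\mathbb R^d)$ [RS, Theorem X.38], and $H_V$ denotes the closure of $-\Delta+V$.

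**Theorem 1.1.** *Let $d\ge3$, $0\le\sigma<1/3$ and $\delta>0$. Let $\mu$ be a finite Borel measure on $(0,\infty)$ that charges every open interval. There is a real, locally bounded potential $V$, with $V(x)=O(|x|^\varepsilon)$ at infinity for every $\varepsilon>0$ and*
$$\mathcal I_{d,0}(V)+\mathcal I_{d,\sigma}(V)<\delta,$$
*such that the restriction of $H_V$ to $\operatorname{Ran}\mathbf 1_{(0,\infty)}(H_V)$ is unitarily equivalent to multiplication by $E$ in $L^2(d\mu(E))$.*

**Remark 1.2.** The support condition is necessary. If $\mathcal I_{d,0}(V)<\infty$, normalized plane waves cut off to $|x|\asymp L$ satisfy $\|Vu_L\|^2=O(1/L)$. They form Weyl sequences at every positive energy. Thus a measure class on $(0,\infty)$ occurs as a maximal spectral type under Simon's condition if and only if it has full support. In particular, the positive spectrum can be:

- pure point, with any prescribed countable dense set of simple eigenvalues;
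- purely singular continuous, of any prescribed class with full support;
- purely absolutely continuous of multiplicity one.

**Remark 1.3.** Our potentials change sign and are unbounded, whereas those of [BY] are bounded and nonnegative. We do not prescribe negative spectrum or higher multiplicities, and we do not treat $d=2$.

The potential consists of nested traps and a thin *wire* that passes through their walls. We adapt the traps from [BY]; Theorem 3.1 below states what we use from that paper. The wire carries one mode, which we steer by an operator form of the Gelfand–Levitan method [GL, M]. It leaks slightly, and a singular spectral type can be changed by arbitrarily small perturbations. We therefore construct exact generalized eigenfunctions and recompute the steering at every scale.

At each scale we also replace the unused spectral mass by a weakly close measure dominated by $\mu$. This idea comes from Totik's work on orthogonal polynomials [T], [S05, §2.10]. Finally, very small perturbations near the origin connect all trapped states to the wire. Here we use Wegner's averaging argument [W] and rank-one ideas in the spirit of [S94].

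**Outline of the paper.** Section 2 gives a criterion for unitary equivalence. Section 3 constructs the traps and the wire. Section 4 carries out the induction and proves Theorem 1.1.

**AI disclosure.** The proofs and the text were produced by a language model.

**Notation.** We normalize $\mu$ to be a probability measure. Eigenfunctions at real energies are real, and $(u\otimes v)f=u\langle v,f\rangle$. We write $\mathcal H$ for the differential expression $-\Delta+V$ with the potential under discussion, and $O=B_1$ for the unit ball. In exponents, $C$ denotes constants depending only on $d$.

## 2. A criterion for unitary equivalence

Suppose $L\ge2$ and $|V|\le L$ on $B_1(x)$. If $u$ lies in the spectral subspace for $[-L,L]$ of a self-adjoint realization $H$, interior elliptic regularity applied to $u,Hu,H^2u,\dots$ gives
$$|u(x)|+|\nabla u(x)|\le L^C\|u\|. \tag{2.1}$$
Hence, for $g\in C_c^\infty(\mathbb R)$, the vector $g(H)\delta_x$ is defined and is Lipschitz in $x$. Also $\sum e(x)^2\le L^C$ for any orthonormal family of eigenfunctions with eigenvalues in $[-L,L]$.

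Let $\Omega_n$ be bounded domains increasing to $\mathbb R^d$. Let $V_n$ be bounded real potentials on $\Omega_n$ that converge locally uniformly to a potential $V$ with $|V|\le C\langle x\rangle$. Write $H_n$ for the Dirichlet operator on $\Omega_n$. Since $H_n\varphi\to H_V\varphi$ on the core $C_c^\infty$, we have strong resolvent convergence. With (2.1), this gives
$$g(H_n)\delta_x\to g(H_V)\delta_x\quad\text{in }L^2. \tag{2.2}$$
Fix a countable set $\mathscr X$ dense in $B_{1/2}$. Fix also a countable family $\mathscr G\subset C_c^\infty(0,\infty)$ such that every compact subset of $(0,\infty)$ is contained in some set $\{g=1\}$, $g\in\mathscr G$.

**Proposition 2.1.** *Let $\psi_n\in L^2(\mu;L^2(\Omega_n))$ be real, with $(-\Delta+V_n-E)\psi_n(E)=0$ in $\Omega_n$. Assume that $(\Psi_nf)(E)=\langle\psi_n(E),f\rangle$ defines contractions into $L^2(\mu)$, and that the following hold.*

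1. *On $\Omega_n$ we have $\psi_{n+1}=\theta_n(\psi_n+r_n)+h_n$, where $0<\theta_n\le1$ and $\prod\theta_n\ge1/2$. For each $E$, the vector $h_n(E)$ is a nonnegative multiple of $\psi_n(E)+r_n(E)$, unless the latter vanishes.*
2. *For some $\epsilon_n\to0$, we have $\sum_{j\ge n}\|r_j\|=o(\epsilon_n)$ and $\mu\{E:\|\psi_n(E)\|\ge\epsilon_n\}\to1$.*
3. *For $x\in\mathscr X$ and $g\in\mathscr G$, the vectors $f_n=g(H_n)\delta_x$ satisfy $\liminf_n(\|f_n\|-\|\Psi_nf_n\|)=0$.*

*Then the positive part of $H_V$ is unitarily equivalent to multiplication by $E$ in $L^2(\mu)$.*

*Proof.* Let $f$ be real and compactly supported, and put $F_n=\Psi_nf$. By (1), for large $n$,
$$F_{n+1}=(F_n+\epsilon_n')+D_n,\qquad \sum\|\epsilon_n'\|<\infty,\qquad D_n\,(F_n+\epsilon_n')\ge0 .$$
Thus $|F_{n+1}|\ge|F_n|-|\epsilon_n'|+|D_n|$ pointwise. Since $\|F_n\|\le\|f\|$, monotone convergence gives $\sum|D_n|\in L^2(\mu)$. Therefore $F_n$ converges almost everywhere and in $L^2(\mu)$, and $\Psi_n$ converges strongly to a contraction $\Psi$.

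We have $\Psi H_V\varphi=E\,\Psi\varphi$ on $C_c^\infty$. Hence $\Psi$ intertwines all bounded Borel functions of the two operators.

The subspace $\mathcal M=\{f:\Psi^*\Psi f=f\}$ reduces $H_V$ and lies in its positive spectral subspace. By (3) and (2.2), it contains $g(H_V)\delta_x$ for $x\in\mathscr X$ and $g\in\mathscr G$. Let $u\perp\mathcal M$. The function
$$F(\cdot,\tau)=\cosh(\tau\sqrt{H_V})\,g(H_V)u$$
solves $(-\Delta_{x,\tau}+V)F=0$ and vanishes on $B_{1/2}\times\mathbb R$. Unique continuation [RS, Theorem XIII.63] gives $g(H_V)u=0$. So $\mathcal M$ is the whole positive subspace.

The range of $\Psi$ is closed and reduces multiplication by $E$. It is therefore $L^2(S,\mu)$ for a Borel set $S$. For real $f\in L^2(\Omega_n)$, assumption (1) gives
$$|\Psi f|\ge\tfrac12|\Psi_nf|-\sum_{j\ge n}|\langle r_j,f\rangle| .$$
Summing squares over an orthonormal basis, we find $\|\psi_n(E)\|\le2\sum_{j\ge n}\|r_j(E)\|$ for almost every $E\notin S$. By (2) and Chebyshev's inequality, $\mu(S)=1$. ∎

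## 3. The traps and the wire

### 3.1. The planar traps

The following statement collects Propositions 3.1 and 3.6 and Lemma 4.1 of [BY].

**Theorem 3.1 (Becker–Yang).** *Let $0\le\sigma<1/3$. There are radii $S_m\to\infty$ with $27S_m^3\le S_{m+1}\le54S_m^3$, and potentials $0\le U_m\le4$ supported in $\{\rho\in\mathbb R^2:S_m<|\rho|<9S_m/4\}$, with the following properties. The sum $U=\sum U_m$ has $\mathcal I_{2,0}(U)+\mathcal I_{2,\sigma}(U)$ as small as we wish. For fixed $E,B,T>0$ and all large $m$:*

*(i) For $\lambda\in[S_m^{-1/4},E]$ outside a set of measure $S_m^{-T}$, every $f\in L^2(B_{3S_{m-1}})$ admits $u\in H^2$, supported in $B_{9S_m/4}$, with $\|(-\Delta+U_m-\lambda)u-f\|\le S_m^{-B}\|f\|$.*

*(ii) For $\lambda\le cS_m^{-2}$, every $f\in L^2(B_{S_m/2})$ admits $u\in H^2$, supported in $B_{2S_m}$, with $\|(-\Delta+U-\lambda)u-f\|\le Ce^{-cS_m^{1/6}}\|f\|$.*

Let $h_m$ be the Dirichlet realization of $-\Delta+U$ on $B_{3S_m}$. We need a version with an explicit exceptional set.

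**Lemma 3.2.** *Fix $E,B,T>0$. If $m$ is large, $\lambda\le E$ and $\operatorname{dist}(\lambda,\sigma(h_m))\ge S_m^{-T}$, then*
$$\|\mathbf 1_{|\rho|>9S_m/4}\,(h_m-\lambda)^{-1}\,\mathbf 1_{|\rho|<S_{m-2}/2}\|\le S_m^{-B}.$$

*Proof.* Call this operator $F(\lambda)$. For $\lambda\le S_m^{-1/4}$, apply (ii) at radius $S_{m-2}\asymp S_m^{1/9}$. It gives $\|F(\lambda)\|\le Ce^{-cS_{m-2}^{1/6}}\|(h_m-\lambda)^{-1}\|$.

For larger $\lambda$, we argue as in [BY, Proposition 4.3]. Let $h_m'$ be the Dirichlet operator with potential $U_m$ alone. Outside a set of measure $O(S_m^{-T-1})$, part (i) holds with any prescribed exponent $B'$, and the resolvents of $h_m$ and $h_m'$ have norm at most $S_m^{T+4}$. The difference $h_m-h_m'$ is supported in $B_{3S_{m-1}}$. The resolvent identity then gives $\|F\|\le CS_m^{2T+8-B'}$.

Finally, on the disk of radius $S_m^{-T}/2$ about the given $\lambda$, the function $F$ is analytic and bounded by $2S_m^T$. The preceding bounds hold on all but a fraction $o(1)$ of its real diameter. Apply the two-constants theorem with $B'$ large. ∎

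### 3.2. Parameters and geometry

Choose exponents
$$C\ll a_1\ll a_2\ll a_3\ll a_4\ll T\ll p\ll B,$$
each large in terms of the preceding ones, with $p=3^j$ for an integer $j$. The initial index $n_0$ is chosen last, and all stages have $n\ge n_0$. Put
$$R_n=S_{jn},\qquad Z_n=R_n^4,\qquad k_n=\exp\sqrt{\log R_n}.$$
Then $R_n^p\le R_{n+1}\le R_n^{p+1}$ and $k_{n-1}^C\le k_n^{1/10}$. A quantity is *negligible* if it is $O(R_{n+1}^{-N})$ for every $N$. An example is $e^{-c\sqrt{k_{n-1}}}$.

Let $E_n\le n$ increase to infinity so slowly that Lemma 3.2 holds at $S_m=R_n$ with parameters $E_n+1$, $10B$ and $T+1$.

Write $x=(\rho,z)\in\mathbb R^2\times\mathbb R^{d-2}$. Let $s=z_1$, and let $y\in\mathbb R^{d-1}$ denote the other coordinates of $x$. The cylinders, the caps and the wire are
$$\Omega_n=\{|\rho|<3R_n,\ |z|_\infty<Z_n\},\qquad \mathcal C_n=\{|\rho|<3R_n,\ \big||z|_\infty-Z_n\big|<3\},$$
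$$\mathcal W=\{s>Z_{n_0}-4,\ |y|<1\}.$$
Let $\Omega_n^+$ be the unit neighborhood of $\Omega_n$.

Let $k(s)=k_n$ on $[Z_n-4,Z_{n+1}-5]$. On the intervening unit intervals, interpolate $\log k$ monotonically with a fixed smooth profile. The Gaussian
$$\gamma(s,y)=(k/\pi)^{(d-1)/4}e^{-k|y|^2/2}$$
is the zero-energy ground state of $-\Delta_y+k^2|y|^2-(d-1)k$, and the gap above it is $2k$. The main part of our potential is
$$\begin{cases}k^2|y|^2-(d-1)k-\|\partial_s\gamma\|_{L^2_y}^2-1+q(s)&\text{in }\mathcal W,\\[2pt] U(\rho)+\sum_nk_n\mathbf 1_{\mathcal C_n}&\text{outside }\mathcal W.\end{cases} \tag{3.1}$$
The control $q$ vanishes for $s<Z_{n_0}$ and will satisfy $|q|\le k_{n-1}^C$ on $(Z_n,Z_{n+1})$.

At stage $n$ we add three small terms:

- $t_n\mathbf 1_{\mathcal A_n}$, with $0\le t_n\le R_n^{-10}$ and $\mathcal A_n=\Omega_n\setminus\big(\Omega_{n-1}\cup(\mathcal W\cap\{s<Z_n-8\})\big)$;
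- $t_n'\mathbf 1_{\Omega_n}$, with $0\le t_n'\le R_n^{-a_2}$;
- a potential supported in $O$ and bounded by $2R_n^{-a_3}$.

We denote by $V_n$ the potential on $\Omega_n$ after stage $n$. The estimates below hold for every choice of these terms, including those added later. Inside the wire they depend only on $s$. All Dirichlet operators on $\Omega_n$ that occur have at most $R_n^C$ eigenvalues below $n+2$.

Let $\Phi(s,\cdot)$ be the normalized product of $\gamma$ with a fixed cutoff, supported in $|y|<1$ and equal to one for $|y|\le1/2$. For a function $u$, put
$$Y(s)=\int\Phi u\,dy,\qquad u^\perp=u-Y\Phi,\qquad \Gamma_nu=(Y(Z_n),Y'(Z_n)).$$
The IMS localization formula gives
$$\int_{|y|<1}\big(|\nabla_yu|^2+(k^2|y|^2-(d-1)k)u^2\big)\,dy\ge k\|u^\perp\|^2-C\|u\|^2, \tag{3.2}$$
with norms on $\{|y|<1\}$. Where $k$ is constant, a solution of $(\mathcal H-E)u=0$ satisfies
$$-Y''+(q-1-E)Y=O(e^{-ck})\|u(s)\|, \tag{3.3}$$
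if we include the small terms in $q$.

Let $\mathcal D_n$ be the set of $u\in H^2(\Omega_n)$ whose boundary value is a multiple of $\Phi(Z_n,\cdot)$ on the face $s=Z_n$ and is zero elsewhere. For $u,v\in\mathcal D_n$, Green's formula reads
$$\int(v\,\mathcal Hu-u\,\mathcal Hv)=Y_u(Z_n)Y_v'(Z_n)-Y_u'(Z_n)Y_v(Z_n). \tag{3.4}$$
For $E\notin\sigma(H_n)$, let $\xi_E\in\mathcal D_n$ be the solution of $(\mathcal H-E)\xi_E=0$ with $\Gamma_n\xi_E=(1,m(E))$.

Since $\Omega_n$ is convex, $H^2$ regularity holds up to the boundary, with constants $R_n^C$. We pass from $L^2$ bounds to bounds on traces by interpolating with this $H^2$ bound.

### 3.3. Confinement

Let $\Sigma_n$ be the spectrum of the separable Dirichlet operator
$$h_{jn}-\Delta_z+k_n\mathbf 1_{|z|_\infty>Z_n-3}+t_n+t_n'\quad\text{on }\Omega_n.$$
The next lemma says that, away from $\Sigma_n$, waves leave $\Omega_n$ only through the wire.

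**Lemma 3.3.** *(a) If $(\mathcal H-E)u=0$ in $\mathcal C_n$ and $|E|\le n+2$, then the norm of $u^\perp$ on $\{|s-Z_n|<1,\ |y|<2\}$ is a negligible multiple of $\|u\|$.*

*(b) Let $E\in[0,E_n]$ with $\operatorname{dist}(E,\Sigma_n)\ge R_n^{-T}$. If $u\in\mathcal D_n$ and $f=(\mathcal H-E)u$ is supported in $\Omega_{n-1}^+$, then*
$$\|\partial_{\mathbf n}u-Y'(Z_n)\Phi\|_{L^2(\partial\Omega_n)}\le R_n^{-B}\big(\|u\|+\|f\|+|Y(Z_n)|\big).$$

*Proof.* In the cap, $(\mathcal H-E)u^\perp$ is negligible by (3.3). By (3.2), the form of $\mathcal H-E$ is at least $k_n/2$ on functions in the cap that are orthogonal to $\Phi$ for each $s$. This orthogonality survives multiplication by a weight that depends only on $s$ inside the wire. Agmon's estimate with such a weight, of slope $c\sqrt{k_n}$, proves (a).

In (b), the function $u^\perp$ vanishes on $\partial\Omega_n$. The same estimate shows that it is negligible for $Z_n-1<|z|_\infty<Z_n$.

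It remains to treat the lateral boundary. Subtract from $u$ a function supported in the wire with the same boundary value. The difference solves the separable Dirichlet problem at energy $E+O(R_{n+1}^{-1})$; the shift comes from the later terms $t_i'$. Its source is supported in $|\rho|\le4R_{n-1}$ and has norm at most $R_n^C(\|u\|+\|f\|+|Y(Z_n)|)$.

Expand in eigenfunctions in $z$ and apply Lemma 3.2 to each coefficient. This gains a factor $R_n^{-10B}$ on $|\rho|>9R_n/4$. Interpolation gives the bound on the normal derivative. ∎

### 3.4. Steering the wire

We now choose $q$ so that a given family of solutions continues along the wire without violating Bessel's inequality. The relevant equation is
$$-Y''+(q-1)Y=EY,\qquad s\ge Z_n. \tag{3.5}$$

**Lemma 3.4.** *Let $K\subset[0,E_n]$ be compact, with $\operatorname{dist}(K,\sigma(H_n))\ge R_n^{-T}$. Let $\psi(E)=\alpha(E)\xi_E$, where $\alpha\in L^2(K,\mu)$ is real. Assume that the map $\Psi f=\langle\psi(\cdot),f\rangle$ has norm at most $1-2^{-n-1}$. Then there is $q$ on $[Z_n,\infty)$, with $|q|\le k_{n-1}^C$, such that:*

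*(i) The solutions $Y(s,E)$ of (3.5) with data $\Gamma_n\psi(E)$ satisfy, in $L^2(K,\mu)$,*
$$\|Y(s)\|+\|Y'(s)\|\le k_{n-1}^C,\qquad \Psi\Psi^*+\int_{Z_n}^\infty Y(s)\otimes Y(s)\,ds\le1 .$$

*(ii) For $-1/4\le E\le n+2$, the transfer matrix of (3.5) from $s'$ to $s$ has norm at most $k_{n-1}^C(1+|s-s'|)^2$.*

*(iii) The Weyl function $m_+$ of (3.5) extends continuously to $[0,E_n]\setminus K$. There, with $D=\min(1,\operatorname{dist}(E,K))$,*
$$|m_+|+(\operatorname{Im}m_+)^{-1}\le k_{n-1}^CD^{-2}.$$

*Proof.* We first bound the initial data. Consider the interval of length $ck_{n-1}^{-1/2}$ ending at $Z_n$. By (3.3), the amplitude of $\psi(E)$ is there relatively close to an affine function. Hence $|\Gamma_n\psi(E)|$ is at most $k_{n-1}^C$ times the sum of the moduli of its first two Legendre coefficients, plus a negligible multiple of $\|\psi(E)\|$. The last term is absorbed, because $\|\xi_E\|\le R_n^{T+C}$. The two coefficients are values of $\Psi$ on fixed unit vectors. Therefore
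$$\int|\Gamma_n\psi(E)|^2\,d\mu\le k_{n-1}^C. \tag{3.6}$$

Let $A$ be multiplication by $E+1$ in $L^2(K,\mu)$. Put $(Y_0,Y_0')=\Gamma_n\psi$ and $M_0=(1-\Psi\Psi^*)^{-1}$, so that $1\le M_0\le k_{n-1}$. Solve $u''=-Au$ with
$$u(Z_n)=M_0Y_0,\qquad u'(Z_n)=M_0Y_0'+\langle Y_0,M_0Y_0\rangle M_0Y_0 .$$
Since $A\ge1$, both $u$ and $u'$ are bounded by $k_{n-1}^C$. Define
$$M(s)=M_0+\int_{Z_n}^su\otimes u,\qquad Y=M^{-1}u,\qquad \kappa=\langle u,Y\rangle,\qquad q=-2\kappa'.$$
Formula (3.4) says that $[A,\Psi\Psi^*]=Y_0\otimes Y_0'-Y_0'\otimes Y_0$. Consequently
$$[A,M]=u\otimes u'-u'\otimes u \tag{3.7}$$
at $s=Z_n$. The two sides have equal derivatives, so (3.7) holds for all $s$.

Differentiating $MY=u$ gives $MY'+\kappa u=u'$. Thus $Y$ has the required initial data. A second differentiation and (3.7) give $MY''=-MAY-2\kappa'u$, which is (3.5). The bounds on $Y$, $Y'$ and $q$ follow from $M\ge1$. Integrating $(M^{-1})'=-Y\otimes Y$ proves (i).

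For complex $\zeta\notin K$, put $G=(A-1-\zeta)^{-1}$ and extend the real inner product bilinearly. If $v''=-(1+\zeta)v$, then $\omega=G(uv'-u'v)$ satisfies $\omega'=uv$. Direct differentiation shows that $\tilde v=v-\langle Y,\omega\rangle$ solves (3.5) at energy $\zeta$.

The matrix $\Theta_s:(v,v')\mapsto(\tilde v,\tilde v')$ has norm at most $k_{n-1}^C(1+\operatorname{dist}(\zeta,K)^{-1})$. With $Y_1=M^{-1}u'$, its determinant is
$$(1+\langle Y,Gu'\rangle)(1-\langle Y_1,Gu\rangle)+\langle Y,Gu\rangle\langle Y_1,Gu'\rangle .$$
This equals one. Indeed, $\langle Y,Gu'\rangle-\langle Y_1,Gu\rangle=\langle u,[M^{-1},G]u'\rangle$, and (3.7) gives $[M^{-1},G]=-G(Y\otimes Y_1-Y_1\otimes Y)G$.

The transfer matrix is therefore $\Theta_sT_0\Theta_{s'}^{-1}$, where $T_0$ is the free one. This gives the bound in (ii) on the boundary of the rectangle
$$-\tfrac12\le\operatorname{Re}\zeta\le n+3,\qquad |\operatorname{Im}\zeta|\le(1+|s-s'|)^{-1}.$$
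The transfer matrix is entire in $\zeta$, so the maximum principle proves (ii).

The choice $v=e^{i\sqrt{1+\zeta}\,(s-Z_n)}$ gives the Weyl solution. For real $\zeta\notin K$, the matrix $\Theta_{Z_n}$ is real and unimodular. Hence $\operatorname{Im}m_+=\sqrt{1+\zeta}\,|\tilde v(Z_n)|^{-2}$, and (iii) follows. ∎

### 3.5. Solutions along the wire

**Lemma 3.5.** *Use $q$ from Lemma 3.4 on $(Z_n,Z_{n+1})$, and include the term $t_{n+1}\mathbf 1_{\mathcal A_{n+1}}$. Let $Y_0$ solve (3.5), with $-1/4\le E\le n+2$. There is an $H^2$ function $v$ on this section of the wire, depending linearly on $Y_0$, with the following properties.*

- *It vanishes near $|y|=1$, satisfies $v^\perp=0$ near both ends, and has the same data at $Z_n$ as $Y_0$.*
- *The residual $(\mathcal H-E)v$ is a negligible multiple of these data.*
- *Up to a negligible multiple of the data,*
$$\|v-Y_0\Phi\|\le k_n^{-1/3}\,|(Y_0,Y_0')(Z_{n+1}-8)|. \tag{3.8}$$

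*Moreover, every $H^2$ function $u$ on this section satisfies, for $\{i,i'\}=\{n,n+1\}$,*
$$|\Gamma_iu|\le R_{n+1}^C\big(|\Gamma_{i'}u|+\|(\mathcal H-E)u\|\big)+R_{n+1}^{-B}\|u\|. \tag{3.9}$$

*Proof.* For $s\le Z_{n+1}-8$, take $v=Y_0\Phi$. On the remaining interval $I$, extend the first formula in (3.1) to all $y$. We seek an exact solution $Y\gamma+w$, where $w(s)\perp\gamma(s)$ and $w$ vanishes at the ends of $I$.

On such $w$, the form of $\mathcal H-E$ dominates $\|\partial_sw\|^2+k_n\|w\|^2$. The form coupling $Y\gamma$ to $w$ is
$$-\int_I\langle2Y'\gamma_s+Y\gamma_{ss},w\rangle=\int_IY\big(2\langle\gamma_s,w_s\rangle+\langle\gamma_{ss},w\rangle\big).$$
The norms of $\gamma_s$ and $\gamma_{ss}$ in $L^2_y$ are $O(\log^2k_{n+1})$, hence at most $k_{n-1}$. The Lax–Milgram lemma determines $w$ from $Y$, with
$$\|\partial_sw\|+k_n^{1/2}\|w\|\le k_{n-1}^Ck_n^{-1/2}\|Y\|_{H^1(I)}.$$

The term $-\|\partial_s\gamma\|^2$ in (3.1) cancels the diagonal contribution of $\gamma_s$. Thus $Y$ must solve (3.5) with a source of norm at most $k_{n-1}^Ck_n^{-1/2}\|Y\|_{H^1(I)}$; this bound includes $t_{n+1}Y$. By Lemma 3.4(ii), a Neumann series solves this equation with the data of $Y_0$ at the left end of $I$. This gives (3.8).

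Agmon estimates in $s$ and in $y$ show that $w$ is negligible at distance one from the support of $k'$, and that the whole solution is negligible for $|y|>1/4$. Cutting off yields $v$.

For (3.9), apply Green's formula to $u$ and to two such functions $v$ whose data at $Z_n$ form the standard basis. Their data at $Z_{n+1}$ are bounded by $R_{n+1}^C$. By Green's formula again, these data have determinant $1+o(1)$. ∎

Later terms $t_i'$ only shift the energy on this section, so (3.9) remains valid after they are added.

## 4. The inductive construction

At the end of stage $n$ we have $V_n$, a compact set $K_n\subset[0,E_n]$, and $\psi_n(E)=\alpha_n(E)\xi_E$ supported in $K_n$. They satisfy
$$\operatorname{dist}(K_n,\sigma(H_n)\cup\Sigma_n)\ge R_n^{-T},\qquad \|\Psi_n\|\le1-2^{-n-1}. \tag{4.1}$$
We start with $K_{n_0}=\emptyset$ and no small terms.

We describe the passage from $n-1$ to $n$, writing $R=R_n$. It depends on a point $x_n\in\mathscr X$, which will be chosen in §4.5. First apply Lemma 3.4 to $\psi_{n-1}$. This defines $q$ on $(Z_{n-1},Z_n)$. By (3.6), we also have $\int\|\psi_{n-1}\|^2d\mu\le R$.

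### 4.1. Avoiding resonances

Let $H(t)$ be the Dirichlet operator on $\Omega_n$ obtained with $t_n=t$, before the other terms of stage $n$ are added.

**Lemma 4.1.** *There are $t_n\in[0,R^{-10}]$ and a compact set $K'\subset K_{n-1}$ such that $K'$ has distance at least $R^{-a_1}$ from $\sigma(H(t_n))\cup\Sigma_n$, and*
$$\int_{K_{n-1}\setminus K'}\|\psi_{n-1}\|^2\,d\mu\le R^{-2}.$$

*Proof.* Let $u$ be a normalized eigenfunction of $H(t)$ whose eigenvalue $\lambda$ lies within $R^{-1}$ of $K_{n-1}$. We claim that $\vartheta=\|u\|_{L^2(\mathcal A_n)}\ge R^{-C}$. We suppress negligible errors.

The amplitude $Y$ has norm at most $\vartheta$ on $(Z_n-8,Z_n-7)$. By (3.3) and Lemma 3.4(ii), it is bounded by $R^C\vartheta$ on $[Z_{n-1},Z_n-8]$.

The trace of $u$ on $\partial\Omega_{n-1}$ then has norm at most $R^C\vartheta^{1/2}$. Inside the wire this follows from Lemma 3.3(a), and elsewhere from the trace inequality on $\mathcal A_n$. Since $\lambda$ is at distance at least $R_{n-1}^{-T}/2$ from $\sigma(H_{n-1})$, Green's formula gives $\|u\|_{L^2(\Omega_{n-1})}\le R^C\vartheta^{1/2}$.

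Finally, (3.2) and $\langle u,H(t)u\rangle=\lambda$ show that $u^\perp$ has norm at most $1/2$ on the new section of the wire. Adding these bounds gives $1\le R^C\vartheta^{1/2}+1/2$, which proves the claim.

The eigenvalues of $H(t)$ are nondecreasing in $t$. By the claim, their speed is at least $R^{-C}$ while they are within $R^{-1}$ of $K_{n-1}$. The set $\Sigma_n$ moves with speed one. So each $E\in K_{n-1}$ violates the distance condition only for a set of $t$ of measure at most $R^{C-a_1}$. Integrate against $\|\psi_{n-1}\|^2d\mu$ and choose $t_n$ by Fubini's theorem. ∎

Next choose $t_n'\in[0,R^{-a_2}]$, and call the resulting operator $H_n^0$. Both $\sigma(H_n^0)$ and $\Sigma_n$ move with unit speed in $t_n'$. By Fubini's theorem, we can arrange that
$$\mu\{E\le E_n:\operatorname{dist}(E,\sigma(H_n^0)\cup\Sigma_n)<R^{-2a_2}\}\le R^{-1}. \tag{4.2}$$

### 4.2. Coupling trapped states to the wire

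Put $\ell=R^{-a_3}$ and $\eta_n=\ell^{\,d+3/2}$. Call a normalized eigenfunction $e$ with eigenvalue in $[0,E_n]$ *visible* if $|e(x_n)|\ge R^{-a_2}$.

**Lemma 4.2.** *For some $\tau\in[0,1]$, the operator $H_n^1=H_n^0+\tau\ell\,\mathbf 1_{B_\ell(x_n)}$ has an orthonormal eigenbasis with the following property. The eigenvalue of every visible member is simple. It has distance at least $\eta_n$ from $\sigma(H_n^0)\cup\Sigma_n$, and at least $\eta_n/2$ from the rest of $\sigma(H_n^1)$.*

*Proof.* Use an eigenbasis analytic in $\tau$. The eigenvalues are nondecreasing. By (2.1), their speed is at least $c\,\ell^{d+1}R^{-2a_2}$ whenever the eigenfunction is visible. The first distance condition therefore fails on a set of $\tau$ of measure at most $R^{C+2a_2}\ell^{1/2}<1$. Choose $\tau$ outside this set.

Let $\lambda$ be a visible eigenvalue, and let $H_n^0$ have $N$ eigenvalues below $\lambda$. They are all at most $\lambda-\eta_n$. Consider the combinations of their eigenfunctions that vanish at $x_n$. On this space, of dimension at least $N-1$, the form of the perturbation is at most $R^C\ell^{d+3}<\eta_n/2$.

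By the min–max principle, $H_n^1$ has at least $N-1$ eigenvalues below $\lambda-\eta_n/2$. It has at most $N$ below $\lambda+\eta_n$. This proves the remaining assertions. ∎

Let $e$ be a visible member of this basis, with eigenvalue $\lambda$, and write $\Gamma_ne=(0,b)$. By (3.4) and the gap in Lemma 4.2, there is $\varphi\in\mathcal D_n$ with
$$Y_\varphi(Z_n)=1,\qquad \varphi\perp e,\qquad (\mathcal H-\lambda)\varphi=be,\qquad \|\varphi\|\le R^C\eta_n^{-1}. \tag{4.3}$$
Call $e$ *accessible* if
$$|b|\ge R^{-a_2}\qquad\text{or}\qquad\|e\varphi\|_{L^1(O)}\ge R^{-a_2}.$$

We now set $H_n=H_n^1+R^{-a_4}w$, where $|w|\le\mathbf 1_O$. Then $e$ continues to an eigenfunction $e'$ with $\|e'-e\|\le CR^{-a_4}\eta_n^{-1}$. Its eigenvalue is simple and is $\eta_n/4$-separated from the others. Write $\Gamma_ne'=(0,b')$. Formula (3.4), applied to $e'$ and $\varphi$, gives
$$b'=b+R^{-a_4}\langle we,\varphi\rangle+O(R^{C-2a_4}\eta_n^{-2}).$$

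Let $(e_l,\varphi_l)$, $1\le l\le N$, correspond to the accessible eigenfunctions. Take
$$w=N^{-1}\sum_l\omega_l\operatorname{sgn}(e_l\varphi_l)\mathbf 1_O,$$
with independent $\omega_l$ uniform in $[-1,1]$. For each $l$, the probability that $|b_l+R^{-a_4}\langle we_l,\varphi_l\rangle|<R^{-a_4-a_3}$ is at most $R^{C+a_2-a_3}$. Since $N\le R^C$, we can fix $w$ so that
$$|b'|\ge R^{-2a_4}\quad\text{for every accessible }e. \tag{4.4}$$
This completes the definition of $V_n$.

### 4.3. Transporting and enlarging the family of solutions

For $E\in K'$, extend $\psi_{n-1}(E)$ along the wire by Lemma 3.5, and by zero elsewhere. Call the result $\tilde\psi(E)\in H^1(\Omega_n)$.

Its residual for $H_n$ has three sources. These are the jump of the normal derivative on $\partial\Omega_{n-1}$, the negligible residual in the wire, and the perturbations of size $O(R^{-a_2})$ added after $t_n$. Lemma 3.3(b) bounds the first. Thus the residual has norm at most $R^{C-a_2}$ in $L^2(\mu;H^{-1})$.

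On $K'$, the resolvent of $H_n$ maps $H^{-1}$ to $L^2$ with norm at most $R^{a_1+C}$. Subtracting the resolvent applied to the residual gives exact solutions $\psi'(E)$, which are multiples of $\xi_E$, with $\|\psi'-\tilde\psi\|\le R^{-1}$. We set $\psi'=0$ outside $K'$. By Lemma 4.1,
$$\|\psi'-\psi_{n-1}\|_{L^2(\mu;L^2(\Omega_{n-1}))}\le2R^{-1}. \tag{4.5}$$

By Lemma 3.4(i) and (3.8), the map associated with $\psi'$ has norm at most $1+k_{n-1}^{-1/5}$. Put $\theta=1-2^{-n}$ and write $\theta\psi'=\alpha\xi$. This family satisfies the hypotheses of Lemma 3.4 at stage $n$, with $K=K'$.

Attach the half-line operator (3.5) given by that lemma to $\Omega_n$, by matching $\Gamma_nu$ with the Cauchy data at $Z_n$. This defines an auxiliary self-adjoint operator $\widehat H_n$ on $L^2(\Omega_n)\oplus L^2(Z_n,\infty)$. By (3.4), its resolvent compressed to $L^2(\Omega_n)$ is
$$(H_n-\zeta)^{-1}+\frac{\xi_\zeta\otimes\xi_\zeta}{m(\zeta)-m_+(\zeta)}, \tag{4.6}$$
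where the tensor product is bilinear. Off $\sigma(H_n)$, the compressed spectral measure is therefore $\xi_E\otimes\xi_E\,d\nu(E)$. Here $\nu$ is the measure of the Herglotz function $(m-m_+)^{-1}$.

By Lemma 3.4(i), the continued solutions define a contraction that intertwines $\widehat H_n$ with multiplication by $E$. Applying it to spectral projections gives $\nu\ge\alpha^2\mu$.

Let
$$G=\{E\in[0,E_n]:\operatorname{dist}(E,\sigma(H_n)\cup\Sigma_n)>R^{-T}\},\qquad K_n=\overline G .$$
This set is a finite union of intervals, and $K'\subset G$. Since $\mu$ has full support, $(\nu-\alpha^2\mu)|_G$ is a weak limit of measures $\beta^2\mu$ with $\beta$ bounded and vanishing outside $G$. The function $\xi_E$ is continuous on $K_n$. We can therefore choose $\beta$ so that
$$\Big\|\int_G\xi_E\otimes\xi_E\,\big[(\alpha^2+\beta^2)\,d\mu-d\nu\big]\Big\|\le R^{-1}.$$
Define $\alpha_n$ to vanish outside $G$, to have the sign of $\alpha$ where $\alpha\ne0$, to be nonnegative elsewhere, and to satisfy
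$$\alpha_n^2=\theta^2\big(\alpha^2+\beta^2+R^{-2}\|\xi_E\|^{-2}\big)\quad\text{on }G.$$
Then (4.1) holds, and for $f\in L^2(\Omega_n)$,
$$\|\Psi_nf\|^2\ge\theta^2\big(\|\mathbf 1_G(\widehat H_n)f\|^2-R^{-1}\|f\|^2\big). \tag{4.7}$$
This completes stage $n$.

Assumption (1) of Proposition 2.1 holds with the factor $\theta^2$. Assumption (2) holds with $\epsilon_n=R_n^{-1}/2$, by (4.5) and (4.2). The next lemma begins the verification of (3).

**Lemma 4.3.** *If $e$ is accessible, then $\|\mathbf 1_{[0,E_n]\setminus G}(\widehat H_n)e'\|\le R^{-a_1}$.*

*Proof.* The set $[0,E_n]\setminus G$ has Lebesgue measure at most $R^{C-T}$, and its distance from $K'$ is at least $R^{-a_1}/2$. On it, Lemma 3.4(iii) gives $|m_+|+(\operatorname{Im}m_+)^{-1}\le R^{3a_1}$.

Let $\lambda'$ be the eigenvalue of $e'$. Formula (3.4) gives $\int e'\xi_\zeta=-b'/(\lambda'-\zeta)$. Write $m(\zeta)=-b'^2/(\lambda'-\zeta)+m_0(\zeta)$. Then (4.6) yields
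$$\langle e',(\widehat H_n-\zeta)^{-1}e'\rangle=\frac1{\lambda'-\zeta}+\frac{b'^2}{(\lambda'-\zeta)^2(m-m_+)}=\Big(\lambda'-\zeta-\frac{b'^2}{m_0-m_+}\Big)^{-1}.$$

For $|\zeta-\lambda'|\ge\eta_n/8$, use the first expression and $|m-m_+|\ge\operatorname{Im}m_+$. For the other $\zeta$ we have $|m_0|\le R^C\eta_n^{-1}$. On the real axis, the second expression is then at most $|m_0-m_+|^2/(b'^2\operatorname{Im}m_+)$ in modulus.

By (4.4), the spectral measure of $e'$ thus has a density bounded by $R^{Ca_4}$ on the set in question. Since $T\gg a_4$, the lemma follows. ∎

### 4.4. Almost all spectral mass is accessible

A resonance in an intermediate trap could block the wire at the energy of a trapped state. The next proposition shows that this affects only a vanishing part of the spectral mass.

**Proposition 4.4.** *Suppose the construction is continued with $x_n=x$ for all large $n$. For $g\in\mathscr G$, the vectors $f_n=g(H_n)\delta_x$ satisfy $\|f_n\|-\|\Psi_nf_n\|\to0$.*

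*Proof.* Choose $\tilde g\in C_c^\infty(0,\infty)$ equal to one near $\operatorname{supp}g$. Fix $m$ large, so that $\operatorname{supp}\tilde g\subset(0,E_m)$ and $x_i=x$ for $i\ge m$. Let $n>m$, and consider the basis of Lemma 4.2 for $H_n^1$. Call a member $e$ with eigenvalue $\lambda\in\operatorname{supp}g$ *regular* if
$$\|e\|_{L^2(\Omega_i^+)}\le R_i^{a_1}|e(x)|\qquad\text{for }m\le i\le n. \tag{4.8}$$
By (2.1), the other members with eigenvalues in $\operatorname{supp}g$ satisfy
$$\sum e(x)^2\le\sum_{i\ge m}R_i^{C-2a_1}\le R_m^{-1}. \tag{4.9}$$
Regular eigenfunctions are visible. We show that, for large $n$, they are all accessible. So let $e$ be regular, with $|b|<R_n^{-a_2}$.

*Step 1. The data of $e$ in the wire are small at every scale.* We claim that
$$|\Gamma_ie|\le R_i^{-T}|e(x)|\qquad\text{for }m\le i<n. \tag{4.10}$$
If this fails at $i$, then (3.9) and (4.8) give $|\Gamma_{i+1}e|\ge R_{i+1}^{-C}|e(x)|$. Iterating, we obtain $|b|\ge R_n^{-C-a_1}$, a contradiction.

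*Step 2. The energy $\lambda$ is nonresonant at every scale.* We claim that
$$\operatorname{dist}(\lambda,\sigma(H_i^0)\cup\Sigma_i)\ge\eta_i/2\qquad\text{for }m\le i<n. \tag{4.11}$$
Suppose this fails at $i$. Let $(u_l)$ be the basis of Lemma 4.2 for $H_i^1$. The eigenvalue of each visible $u_l$ then has distance at least $\eta_i/2$ from $\lambda$.

On $\Omega_i$, the potentials of $H_i^1$ and $H_n^1$ differ by at most $2R_i^{-a_4}$. Apply Green's formula to $u_l$ and $e$ on $\Omega_i$. Using Lemma 3.3(b), (4.8) and (4.10), we obtain for visible $u_l$
$$|\langle u_l,e\rangle|\le\eta_i^{-1}R_i^C\big(R_i^{-T}+R_i^{a_1-B}+R_i^{a_1-a_4}\big)|e(x)|\le R_i^{-a_2}|e(x)|.$$
For the other $u_l$ with eigenvalues in $\operatorname{supp}\tilde g$, we have $|u_l(x)|<R_i^{-a_2}$ and $|\langle u_l,e\rangle|\le R_i^{a_1}|e(x)|$. With (2.1), it follows that the average of $\tilde g(H_i^1)(e|_{\Omega_i})$ over the ball of radius $R_i^{-a_3}$ about $x$ has modulus at most $|e(x)|/4$.

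On the other hand, let $\chi$ be a cutoff supported in $B_{R_i}$ and equal to one on $B_{R_i/2}$. Put $h(t)=(1-\tilde g(t))/(t-\lambda)$. Then
$$(1-\tilde g(H_i^1))\chi e=h(H_i^1)(H_i^1-\lambda)\chi e .$$
The Combes–Thomas estimate and the Helffer–Sjöstrand formula show that $\tilde g(H_i^1)$ and $h(H_i^1)$ are negligible from $\{|x'|>R_i/2\}$ to $O$. Hence
$$\|\tilde g(H_i^1)(e|_{\Omega_i})-e\|_{L^2(O)}\le C_gR_i^{a_1-a_4}|e(x)| .$$
Since $a_4\gg a_3$, the same average equals $(1+o(1))e(x)$ as $i\to\infty$. For large $m$, this contradiction proves (4.11).

*Step 3. The function $\varphi$ reaches the origin.* For $\varphi$ from (4.3), put
$$X_i=\|\varphi\|_{L^2(\Omega_i^+)},\qquad A_i=|\Gamma_i\varphi|+\|\varphi\|_{L^2(O)}+|b|.$$
We claim that, for $m<i\le n$,
$$X_{i-1}\le R_i^C\eta_i^{-1}\big(A_i+R_i^{-B}X_i\big),\qquad A_i\le R_i^CA_{i-1}+R_i^{-B}X_i. \tag{4.12}$$
The second inequality follows from (3.9). For $i=n$, the first follows from (4.3) and $A_n\ge1$.

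For $i<n$, let $\widetilde H$ be $H_i^0$ plus the later constant shifts. Its potential differs from that of $H_n^1$ only in $O$. By (4.11), $\|(\widetilde H-\lambda)^{-1}\|\le4/\eta_i$. Apply Green's formula to $\varphi$ and $(\widetilde H-\lambda)^{-1}f$, with $f\in L^2(\Omega_{i-1}^+)$. Lemma 3.3(b) controls the boundary term, and the first inequality follows by duality.

Start from $X_n\le R_n^{a_4}A_n$. Since $B\gg pa_4$, downward induction in (4.12) gives
$$X_{i-1}\le R_i^{a_4}A_{i-1},\qquad A_i\le2R_i^CA_{i-1}\qquad\text{for }m<i\le n.$$
Consequently
$$A_m\ge R_n^{-C},\qquad X_m\le R_{m+1}^{a_4}A_m,\qquad |b|/A_m\le R_n^{C-a_2}.$$

*Step 4. The two functions overlap.* The functions $e/e(x)$ and $\varphi/A_m$ are bounded in $L^2(\Omega_m^+)$, uniformly in $n$. Along any sequence with $n\to\infty$, elliptic regularity gives a subsequence on which they converge to solutions of the limiting equation on $\Omega_m^+$. Neither limit is zero. The first has value one at $x$, and the second satisfies $|\Gamma_m\cdot|+\|\cdot\|_{L^2(O)}=1$.

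By unique continuation, the product of the limits does not vanish identically on $O$. Hence there is $c_m>0$ such that, for all large $n$,
$$\|e\varphi\|_{L^1(O)}\ge c_m|e(x)|A_m\ge c_mR_n^{-a_1-C}\ge R_n^{-a_2}.$$
Thus $e$ is accessible.

*Conclusion.* By (2.2) and (4.9), $f_n$ differs from $\sum_{e\text{ regular}}g(\lambda)e(x)e'$ by at most $C_gR_m^{-1/2}+o(1)$. Apply Lemma 4.3 to this sum, which has at most $R_n^C$ terms. Letting $n\to\infty$ and then $m\to\infty$, we find
$$\|\mathbf 1_{[0,E_n]\setminus G}(\widehat H_n)f_n\|\to0 .$$

The operators $\widehat H_n$ converge on $C_c^\infty$ to the limiting operator $H_V$. So the spectral measure of $f_n$ for $\widehat H_n$ converges weakly to that of $g(H_V)\delta_x$, and its mass outside $[0,E_n]$ tends to zero. Now (4.7) proves the proposition. ∎

### 4.5. The potential

*Proof of Theorem 1.1.* List the pairs $(x,g)\in\mathscr X\times\mathscr G$ so that each occurs infinitely often. For the $l$th pair, run the construction with $x_n=x$ until
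$$\|g(H_n)\delta_x\|-\|\Psi_ng(H_n)\delta_x\|<1/l .$$
By Proposition 4.4, this takes finitely many stages. Then pass to the next pair. The resulting sequence satisfies assumption (3) of Proposition 2.1. We verified (1) and (2) in §4.3.

The potentials $V_n$ converge locally uniformly to a potential $V$. On the $n$th cap and on the section $Z_n-5\le s\le Z_{n+1}-5$ of the wire, $|V|\le Ck_n^2$. Elsewhere $V$ is bounded. Hence $V=O(|x|^\varepsilon)$ for every $\varepsilon>0$, and Proposition 2.1 gives the unitary equivalence.

It remains to estimate the weighted integrals. Let $\tau\in\{0,\sigma\}$. Integrating in $z$ shows that $\mathcal I_{d,\tau}(U(\rho))$ is a fixed finite multiple of $\mathcal I_{2,\tau}(U)$. The caps, the wire and the small terms contribute at most
$$C\sum_{n\ge n_0}\Big(k_n^2R_n^2Z_n^{\tau-2}+k_n^4Z_n^{2-d+\tau}+R_n^{-20}Z_n^{1+\tau}\Big)^{1/2}$$
to $\mathcal I_{d,\tau}(V)^{1/2}$. Since $Z_n=R_n^4$ and $d\ge3$, this sum tends to zero as $n_0\to\infty$. Choosing first $U$ with small weighted integrals and then $n_0$ large completes the proof. ∎
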